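\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\phi{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Dimension-free bounds on symplectic varieties]{On dimension-free bounds for linear systems on irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The general effective results for multiples $|mL|$ of an ample line bundle require $m$ to grow with the dimension. We show that on symplectic varieties this dependence can often be removed. We first prove an analogue of Lefschetz's theorem on theta functions for an arbitrary projective Lagrangian fibration. Combined with the recently proved SYZ conjecture, it bounds the multiple needed for generic finiteness purely in terms of the Beauville-Bogomolov-Fujiki form. The bound applies to every projective irreducible symplectic manifold with an isotropic divisor class, and to the general member of every polarized family with $b_2\geq5$. If the lattice is even and contains two hyperbolic planes, $m=10$ suffices for the general member, whatever the dimension, the deformation type and the polarization. We also bound the degree of the map. Finally, we give a lower bound for the dimension of the image of $|mL|$ which holds on every polarized irreducible symplectic manifold.
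\end{abstract}

\maketitle

\section{Introduction}

If $L$ is an ample line bundle on an abelian variety, Lefschetz's theorem says that $|2L|$ is finite and $|3L|$ is an embedding. The same holds on $K3$ surfaces by Mayer and Saint-Donat \cite{May,SD}. Charles \cite{Cha} asked for a uniform birationality statement on irreducible symplectic manifolds of dimension $2n$. Kapustka, Mongardi, Pacienza and Pokora \cite[Corollary 1.3]{KMPP} answered by bounding the denominators of Boucksom-Zariski decompositions. They showed that for $L$ big the system $|mL|$ is birational when
$$
m\geq \tfrac12(2n+2)(2n+3)\cdot\big((4\,\mathrm{Card}\,A_X)^{\rho(X)-1}\big)!,
$$
where $A_X$ is the discriminant group. Birkar \cite{Bir} obtained a non-explicit bound depending only on the dimension. For ample $L$, base point freeness is now known for $m$ linear in the dimension \cite{Han,OAIF}. For general members of certain polarized families of known type, sharper results are due to Debarre, Varesco and Pilastro \cite{Deb,Var,Pil}.

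On Calabi-Yau manifolds some dependence on the dimension is unavoidable. On a double cover of $\PP^N$ branched in degree $2N+2$, the pull-back of $\OO(m)$ is not birational for $m\leq N$. Our purpose is to show that symplectic varieties behave more like abelian varieties in this respect.

We write $\phi_M$ for the rational map defined by $|M|$. Its degree always means the degree onto its image. Our first result allows singularities and an arbitrary base.

\begin{thm}\label{thm:lef}
Let $f:X\to B$ be a Lagrangian fibration on a projective variety with symplectic singularities. Let $\eta$ be the pull-back of a very ample line bundle on $B$. Let $D$ be an effective Cartier divisor whose restriction to the general fibre $A$ is ample. Then:
\begin{enumerate}
\item $\phi_{2D+4\eta}$ is generically finite;
\item two general points with the same image under $\phi_{3D+6\eta}$ lie on the same fibre $A$ and differ by a translation preserving $D|_A$. The degree of $\phi_{3D+6\eta}$ divides $\chi(A,\OO_A(D))$, and its image is not uniruled.
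\end{enumerate}
\end{thm}

This does not follow by extending sections from a fibre. For instance, for $K3^{[n]}$-type and classes of fixed square, $h^0(X,3D+6\eta)$ grows polynomially in $n$ when $3D+6\eta$ is nef and big, whereas $h^0(A,3D)\geq 3^n$. We instead construct a small number of sections by differentiating the equation of $D$ along Hamiltonian vector fields.

Let $q$ be the Beauville-Bogomolov-Fujiki form and $c_X$ the Fujiki constant, normalized as in \eqref{eq:fujiki}.

\begin{thm}\label{thm:iso}
Let $X$ be a projective irreducible symplectic manifold of dimension $2n$ and $L$ a big and $q$-nef line bundle on $X$. Assume that $\Pic(X)$ contains a non-zero isotropic class, which is automatic if $\rho(X)\geq5$. Let $d$ be the least positive value of $q(L,\cdot)$ on such classes, and put $w=d/q(L)$. Then:
\begin{enumerate}
\item $\phi_{mL}$ is generically finite for all $m\geq 2\lfloor 4w\rfloor+2$;
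\item $\phi_{mL}$ has degree at most $c_Xd^n$ and non-uniruled image for all $m>12w+3$.
\end{enumerate}
\end{thm}

Neither threshold involves the dimension or the deformation type. By deformation we obtain a statement on all polarized families. We denote by $\dv(L)$ the positive generator of $q(L,H^2(X,\Z))$, and by $U$ the hyperbolic plane.

\begin{cor}\label{cor:gen}
Let $(X,L)$ be a general point of a component of the moduli space of polarized irreducible symplectic manifolds of dimension $2n$ with $b_2\geq5$. Then the bounds of Theorem \ref{thm:iso} on $m$ and on the degree hold, with $d$ the least positive value of $q(L,\cdot)$ on isotropic classes of $H^2(X,\Z)$.

In particular, assume that $H^2(X,\Z)$ is even and contains $U^{\oplus2}$, as for all known deformation types. Then:
\begin{enumerate}
\item $\phi_{mL}$ is generically finite for $m\geq10$, and for $m\geq2$ if $q(L)>4\dv(L)$;
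\item $\phi_{mL}$ has degree at most $c_X\dv(L)^n$ for $m\geq16$. It is then birational if $c_X=\dv(L)=1$.
\end{enumerate}
\end{cor}

Our second method applies to every member of every family, with no condition on $b_2$. For $L$ ample, let $\nu(L)$ be the minimum of $q(E,L)$ over all non-trivial pseudoeffective line bundles $E$. It is a positive integer. For $b>0$ set
$$
\beta(b)=\frac{(b+1)^{b+1}}{b^b}<e(b+1).
$$

\begin{thm}\label{thm:all}
Let $L$ be an ample line bundle on an irreducible symplectic manifold $X$ of dimension $2n$. Let $r$ be the dimension of the image of $\phi_{mL}$. If $r<2n$, then
$$
h^0(X,mL)\leq\beta\big(m\,q(L)/\nu(L)\big)^{r}.
$$
In particular, if $\Pic(X)=\Z L$ and $h^0(X,L)>4^{2n-1}$, then $\phi_L$ is generically finite.
\end{thm}

\begin{cor}\label{cor:all}
In Theorem \ref{thm:all}, let $X$ be of $K3^{[n]}$-type or of generalized Kummer type.
\begin{enumerate}
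\item If $\Pic(X)=\Z L$ and $q(L)\geq12n$, then $\phi_L$ is generically finite.
\item For any Picard number, either $r=2n$ or
$$
r\geq \frac{\log\binom{n+m^2q(L)/2}{n}}{1+\log(m\,q(L)+1)}.
$$
\end{enumerate}
\end{cor}

Thus, for bounded $q(L)$, the dimension of the image of $|L|$ itself tends to infinity with $n$. Among earlier results valid on all members, Agostini and H\"oring \cite{AH} study the fixed and mobile parts of $|L|$. The principle that many sections force either positivity or a special fibration also underlies the Seshadri estimates of Hwang-Keum \cite{HK} and Xu \cite{Xu}.

These results fall short of a dimension-free birationality theorem for \emph{every} polarized irreducible symplectic manifold. Corollary \ref{cor:gen} concerns general members, and in general we only bound the degree of the map. For primitive symplectic varieties such a theorem is false, see Proposition \ref{prop:ex}. Theorems \ref{thm:lef} and \ref{thm:all} use only classical results. Theorem \ref{thm:iso} and Corollary \ref{cor:gen} also use the recent work recalled in Theorem \ref{thm:syz}.

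\section{Preliminaries}

We work over $\C$ and write tensor products of line bundles additively.

\subsection{Irreducible symplectic manifolds}
Let $X$ be an irreducible symplectic manifold of dimension $2n$. The form $q$ is integral and primitive on $H^2(X,\Z)$, of signature $(3,b_2-3)$, and
\begin{equation}\label{eq:fujiki}
\int_X\alpha^{2n}=\frac{(2n)!}{2^nn!}\,c_X\,q(\alpha)^n.
\end{equation}
It follows that, for $q(L)>0$, the number $\int_X L^{2n-1}\alpha$ is a fixed positive multiple of $q(L,\alpha)$. It also follows that
\begin{equation}\label{eq:fibre}
\int_X\eta^n\alpha^n=n!\,c_X\,q(\eta,\alpha)^n\qquad\text{if } q(\eta)=0.
\end{equation}
The positive cone $\mathcal P$ is the component of $\{q>0\}\subset H^{1,1}(X,\mathbb R)$ containing the K\"ahler classes. A class is \emph{$q$-nef} if it pairs non-negatively with every effective divisor. A big and $q$-nef class lies in $\mathcal P$ \cite{Bou}.

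The number $\chi(X,L)$ is a polynomial in $q(L)$, with positive coefficients by Jiang \cite{Jia}. By \cite{EGL,NW} it equals
\begin{equation}\label{eq:rr}
\binom{q(L)/2+n+1}{n}\qquad\text{and}\qquad (n+1)\binom{q(L)/2+n}{n}
\end{equation}
for $K3^{[n]}$-type and generalized Kummer type respectively.

\begin{lemma}\label{lem:eff}
Every line bundle $L$ whose class lies in $\mathcal P$ is effective.
\end{lemma}

\begin{proof}
A very general deformation $(X_t,L_t)$ has Picard number one. It is projective by Huybrechts' criterion \cite{Huy}, so $L_t$ is ample. Hence $h^0(L_t)=\chi(L_t)>0$, and we conclude by semicontinuity.
\end{proof}

\begin{thm}\label{thm:known}
Let $X$ be a projective irreducible symplectic manifold.
\begin{enumerate}
\item If $E$ is a prime divisor with $q(E)<0$, the reflection $R_E(\alpha)=\alpha-\frac{2q(\alpha,E)}{q(E)}E$ is an integral monodromy operator. The group generated by these reflections moves any divisor class in $\mathcal P$ to a $q$-nef class \cite[Section 6]{Mar}.
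\item An effective $q$-nef divisor becomes nef on some projective irreducible symplectic manifold birational to $X$ \cite[Theorem 1.2]{MZ}.
\end{enumerate}
\end{thm}

A birational map between such manifolds is an isomorphism in codimension one. It preserves $q$ and all complete linear systems, and it acts on $H^2$ by parallel transport \cite{Huy}.

\subsection{Lagrangian fibrations}
A normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form $\sigma$ that extends holomorphically to a resolution. It then has rational singularities and trivial dualizing sheaf \cite{Bea}.

\begin{definition}
A \emph{Lagrangian fibration} on such a projective variety $X$ of dimension $2n$ is a surjective morphism $f:X\to B$, with connected fibres, onto a normal projective variety of dimension $n$, whose general fibre is a Lagrangian abelian variety contained in $X_{reg}$.
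\end{definition}

Koll\'ar's theorems \cite[Theorem 2.1]{Kol}, applied to a resolution of $X$, give the following.

\begin{thm}\label{thm:kollar}
The sheaf $R^1f_*\OO_X$ is torsion-free, and $H^1(B,H)=0$ for every ample line bundle $H$ on $B$.
\end{thm}

In the smooth case we have the following recent results.

\begin{thm}\label{thm:syz}
A nef line bundle on an irreducible symplectic manifold $X$ is semiample. If $X$ is projective and $\eta\in\Pic(X)$ is primitive, nef and isotropic, then $\eta=f^*\OO(1)$ for a Lagrangian fibration $f:X\to\PP^n$.
\end{thm}

Semiampleness is \cite[Theorem 1.1]{EM}, see also \cite{OAIS}. The base is identified with $\PP^n$ in \cite{OAIB}, see also \cite{Liu}. The primitivity of $f^*\OO(1)$ follows from work of Kamenova-Verbitsky and Kim-Oguiso-Shinder, see \cite[Introduction]{KOS} and \cite{KV}.

\section{A Lefschetz theorem for Lagrangian fibrations}

We begin on a single abelian variety $A=\C^n/\Lambda$. Let $\Theta$ be an effective ample divisor, possibly reducible and non-reduced. Let $K$ be the finite group of translations preserving $\Theta$. Choose a theta function $\vartheta$ with divisor $\Theta$ and put $F=\log\vartheta$. We denote partial derivatives by subscripts. The derivatives of $F$ of order at least two are rational functions on $A$.

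For Jacobians these are, up to sign, the $\wp$-functions of Klein and Baker, see \cite{BEL}, and the next lemma is classical. We prove it in the generality we need. The first part adapts the usual proof that the fibres of a Gauss map are linear \cite{GH}.

\begin{lemma}\label{lem:ab}
\begin{enumerate}
\item The map $\wp=(F_{ij})_{i,j}$ is generically finite on $A$.
\item The general fibres of the map $\psi=(F_{ij},F_{ijk})_{i,j,k}$ are the $K$-orbits.
\item The order of $K$ divides $\chi(A,\OO_A(\Theta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We sum over repeated indices.

(1) On a dense Zariski open set, the spaces
$$
W_x=\ker d\wp_x=\{v\in\C^n : F_{ijk}(x)v^k=0\text{ for all } i,j\}
$$
form the bundle tangent to the fibres of $\wp$. Let $v,u$ be local sections of $W$. Differentiating $F_{ijk}v^k=0$ gives
\begin{equation}\label{eq:diff}
F_{ijkl}v^k+F_{ijk}\,\partial_lv^k=0.
\end{equation}
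Contract \eqref{eq:diff} with $u^i$. Since $F_{ijk}u^i=0$, we get $F_{ijkl}u^iv^k=0$. Now contract \eqref{eq:diff} with $u^l$. The first term vanishes by the symmetry of $F_{ijkl}$, so $\partial_uv$ is a section of $W$. Therefore the general fibres of $\wp$ are locally affine subspaces.

The closure of a component of such a fibre is the Zariski closure of the image of an affine subspace of $\C^n$. It is thus a translate of an abelian subvariety. There are only countably many abelian subvarieties, so one of them, say $A'$, satisfies $W_x=\operatorname{Lie}A'$ for general $x$. Then all the $F_{ij}$ are $A'$-invariant.

At a general point of a component $\{g=0\}$ of $\Theta$ of multiplicity $\mu$, the leading polar term of $F_{ij}$ is $-\mu g_ig_j/g^2$. So the union of the polar sets of the $F_{ij}$ is $\Supp\Theta$, which is therefore $A'$-invariant. As $\Theta$ is ample, $A'=0$.

(2) Let $A^\circ$ be a dense Zariski open set on which $\psi$ is regular and $W=0$. Consider a component of $\{\psi(x)=\psi(y)\}\subset A^\circ\times A^\circ$ dominating the first factor. Near a general point it is the graph of a holomorphic map $y=\gamma(x)$. Differentiating $F_{ij}(\gamma(x))=F_{ij}(x)$ gives
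$$
F_{ijk}(y)\,\partial_l\gamma^k=F_{ijl}(x)=F_{ijl}(y).
$$
Since $W_y=0$, the differential of $\gamma$ is the identity. So $\gamma(x)=x+a$, and $F_{ij}(x+a)=F_{ij}(x)$ identically. Hence $\vartheta(x+a)/\vartheta(x)$ is the exponential of an affine function, and $a\in K$.

Conversely, let $a\in K$. Then $F_{ij}(x+a)-F_{ij}(x)$ is holomorphic on $A$, hence constant. The constant is zero because $a$ has finite order. So $\psi$ is $K$-invariant.

(3) The divisor $\Theta$ is the pull-back of a divisor under the \'etale map $A\to A/K$.
\end{proof}

The next step is to construct these functions on the total space of a Lagrangian fibration. What matters is that they acquire no poles along the singular fibres.

We keep the notation of Theorem \ref{thm:lef}, with $\eta=f^*H$ and $H$ very ample. Choose general sections $t_0,\dots,t_n$ of $H$, so that the functions $u_i=t_i/t_0$, $1\leq i\leq n$, are algebraically independent. Let $Z=f^*\{t_0=0\}$, and let $v_i$ be the rational vector field defined by $\sigma(v_i,\cdot)=d(f^*u_i)$.

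The fibres are Lagrangian, so $v_i$ is tangent to them and annihilates $f^*\C(B)$. On a general fibre $A$, the fields $v_1,\dots,v_n$ are holomorphic and independent. They therefore form a basis of the translation-invariant vector fields.

Write $t_i=a_it$ for a local generator $t$ of $H$. Since $a_0^2\,du_i=a_0\,da_i-a_i\,da_0$, the field $a_0^2v_i$ is regular on the smooth locus. By normality it is a derivation of $\OO_X$. As $v_i(a_0)=0$, we obtain
\begin{equation}\label{eq:poles}
v_i\big(\OO_X(aD+bZ)\big)\subset\OO_X\big((a+1)D+(b+2)Z\big)
\end{equation}
for all integers $a,b$.

\begin{prop}\label{prop:wp}
There are rational functions $p_{ij}\in H^0(X,\OO_X(2D+4Z))$ whose restrictions to a general fibre $A$ equal $v_iv_j\log\vartheta$ up to additive constants, where $\vartheta$ is a theta function of $D|_A$.
\end{prop}

\begin{proof}
Let $\theta_\alpha$ be local equations of $D$ on an affine cover of $X$, and put $g_{\alpha\beta}=\theta_\alpha/\theta_\beta$. The $g_{\alpha\beta}$ are units, so
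$$
c_{\alpha\beta}=v_iv_j\log g_{\alpha\beta}
$$
is a \v Cech cocycle with values in $\OO_X(4Z)$. We claim that its class $c$ vanishes.

On a general fibre $A$, the class $c$ is obtained by applying $v_i$ to the class of $(v_j\log g_{\alpha\beta})$ in $H^1(A,\OO_A)$. This group is represented by $(0,1)$-forms with constant coefficients, so $v_i$ acts on it by zero. Consider the exact sequence
$$
H^1(B,4H)\longrightarrow H^1(X,4\eta)\longrightarrow H^0\big(B,R^1f_*\OO_X\otimes\OO_B(4H)\big).
$$
By base change, the image of $c$ on the right vanishes on a dense open set. By Theorem \ref{thm:kollar} that image is zero, and so is the group on the left. This proves the claim.

Write $c_{\alpha\beta}=h_\alpha-h_\beta$ with $h_\alpha$ local sections of $\OO_X(4Z)$. The functions
$$
v_iv_j\log\theta_\alpha-h_\alpha
$$
glue to a rational function $p_{ij}$. The function $v_j\log\theta_\alpha$ is a local section of $\OO_X(D+2Z)$, so by \eqref{eq:poles} the poles of $p_{ij}$ are bounded by $2D+4Z$. On a general fibre $\theta_\alpha/\vartheta$ is locally a unit. Hence $p_{ij}-v_iv_j\log\vartheta$ is holomorphic on $A$, and therefore constant.
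\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lef}]
The space $H^0(X,\OO_X(2D+4Z))$ contains $1$, the functions $t/t_0$ for $t\in H^0(B,H)$, and the $p_{ij}$. The functions $t/t_0$ separate the general fibres of $f$. The $p_{ij}$ define a generically finite map on the general fibre by Lemma \ref{lem:ab}(1). This proves (1).

By \eqref{eq:poles}, the space $H^0(X,\OO_X(3D+6Z))$ contains in addition the functions $v_kp_{ij}$. These restrict to the third logarithmic derivatives of $\vartheta$. By Lemma \ref{lem:ab}(2), all these functions together define a map whose general fibres are the orbits of the stabilizers $K$ of the divisors $D|_A$. This map factors through $\phi_{3D+6\eta}$. The description of the fibres follows, and so does the assertion on the degree, by Lemma \ref{lem:ab}(3).

Let $Y$ be the image of $\phi_{3D+6\eta}$. A local isomorphism between two sheets of $X$ over a general point of $Y$ commutes with $f$ and is a translation on each fibre. The form $\sigma^n$ is the product of $f^*(du_1\wedge\dots\wedge du_n)$ with a relative $n$-form that is invariant on each general fibre. So these local isomorphisms preserve $\sigma^n$. The trace of $\sigma^n$ is therefore a non-zero holomorphic $2n$-form on a resolution of $Y$, and $Y$ is not uniruled.
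\end{proof}

\begin{remark}\label{rmk:add}
If $M'-M$ is effective, then $\phi_M$ factors through $\phi_{M'}$. Hence generic finiteness, an upper bound on the degree, and the non-uniruledness of the image all pass from a generically finite $\phi_M$ to $\phi_{M'}$.
\end{remark}

\section{Bounding the dimension of the image}

We now prove Theorem \ref{thm:all}. The argument is a version of the Pl\"ucker formula, with the stability of $\Omega_X$ in place of the genus. For a torsion-free sheaf $\mathcal F\neq0$ put
$$
\mu(\mathcal F)=\frac{q(c_1(\mathcal F),L)}{\rk\mathcal F}.
$$
This is a fixed positive multiple of the usual slope with respect to $L$.

\begin{lemma}\label{lem:slope}
If $\mathcal N\subset\Omega_X$ has rank $r$ with $0<r<2n$, then $\mu_{\max}(\mathcal N)\leq-\nu(L)/r$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the saturation in $\Omega_X$ of a non-zero subsheaf of $\mathcal N$. The line bundle $E=\det(\Omega_X/\mathcal F)=-\det\mathcal F$ is pseudoeffective, because $X$ is not uniruled \cite[Theorem 0.1]{CP}. The Ricci-flat metric in the class of $L$ has irreducible holonomy, so $\Omega_X$ is stable of slope zero. Hence $E$ is non-trivial, and $q(E,L)\geq\nu(L)$. Since $\rk\mathcal F\leq r$, we get $\mu(\mathcal F)\leq-\nu(L)/r$.
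\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $V=H^0(X,mL)$, $N=\dim V$ and $b=m\,q(L)/\nu(L)$. If $r=0$ then $N=1$, so assume $0<r<2n$. Let $\mathcal N\subset\Omega_X$ be the saturated subsheaf of rank $r$ generically spanned by the forms $d(s/s')$ with $s,s'\in V$. It is a subbundle on an open set $X^\circ$ whose complement has codimension at least two.

Let $\mathcal K_0=V\otimes\OO_X$. For $j\geq1$, let $\mathcal K_j\subset\mathcal K_0$ be the kernel of the evaluation map to the bundle of $(j-1)$-jets of $mL$. Its fibre at a general point $x$ is the space of sections vanishing to order at least $j$ at $x$. Thus $\mathcal K_j=0$ for large $j$, and taking leading terms gives injections
$$
\mathcal G_j:=\mathcal K_j/\mathcal K_{j+1}\hookrightarrow\Sym^j\Omega_X\otimes\OO_X(mL).
$$
At a general point, $\phi_{mL}$ is a submersion onto the smooth locus of its image, and the ratios of sections are pulled back from the image. So their leading terms lie in the symmetric powers of $\mathcal N$. It follows that
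$$
\mathcal G_j\subset\Sym^j\mathcal N\otimes\OO_X(mL)\qquad\text{on } X^\circ .
$$
In particular $n_j:=\rk\mathcal G_j\leq\binom{j+r-1}{j}$, and $\sum_j n_j=N$.

In characteristic zero, tensor products of semistable sheaves are semistable modulo torsion \cite[Theorem 3.1.4]{HL}. Hence $\mu(\mathcal G_j)\leq j\,\mu_{\max}(\mathcal N)+m\,q(L)$ whenever $\mathcal G_j\neq0$. The $\mathcal G_j$ are the graded pieces of a trivial bundle, so Lemma \ref{lem:slope} gives
$$
0=\sum_jq(c_1(\mathcal G_j),L)\leq N\,m\,q(L)-\frac{\nu(L)}{r}\sum_jj\,n_j .
$$
That is, $\frac1N\sum_jj\,n_j\leq rb$. For $0<t<1$, the convexity of $j\mapsto t^j$ now yields
$$
N\,t^{rb}\leq\sum_jn_jt^j\leq\sum_j\binom{j+r-1}{j}t^j=(1-t)^{-r}.
$$
Taking $t=b/(b+1)$ gives $N\leq\beta(b)^r$.

If $\Pic(X)=\Z L$, then $\nu(L)=q(L)$. The last assertion follows since $\beta(1)=4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
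By \eqref{eq:rr} and Kodaira vanishing, $h^0(X,mL)\geq\binom{n+m^2q(L)/2}{n}$. Item (2) follows from $\nu(L)\geq1$ and $\beta(b)<e(b+1)$.

For item (1), it suffices to check that $B_n:=\binom{7n}{n}>4^{2n-1}$. For $n=1,\dots,5$ we have $B_n=7$, $91$, $1330$, $20475$, $324632$, and the inequality holds. The standard entropy estimate gives $B_n\geq(7^7/6^6)^n/\sqrt{7n}$, and $7^7/6^6>16\cdot1.1$. We conclude because $4\cdot1.1^n>\sqrt{7n}$ for $n\geq5$.
\end{proof}

\begin{remark}
The dependence on $q(L)/\nu(L)$ cannot be dropped. Take an elliptic $K3$ surface with irreducible fibres $F$ and a section $S$, and let $L=kF+S$ with $k\geq3$. Then $r=1$, $h^0(L)=k+1$ and $q(L)/\nu(L)=2k-2$.
\end{remark}

\section{Applications to effective generic finiteness and birationality}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The isotropic classes of $\Pic(X)$ on which $q(L,\cdot)$ is positive are the non-zero isotropic classes in $\overline{\mathcal P}$. Fix an ample class $H$. Among the isotropic classes $\eta$ with $q(L,\eta)=d$, choose one minimizing the positive integer $q(H,\eta)$. It is primitive, by the minimality of $d$.

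We claim that $\eta$ is $q$-nef. Otherwise $q(\eta,E)<0$ for some prime divisor $E$. Since two classes in $\overline{\mathcal P}$ pair non-negatively, we have $q(E)<0$. By Theorem \ref{thm:known}(1), the class $R_E(\eta)=\eta-cE$, with $c>0$, is integral, isotropic, non-zero and in $\overline{\mathcal P}$. As $q(L,E)\geq0$ and $q(H,E)>0$, this contradicts the choice of $\eta$.

Some positive multiple of $\eta$ is effective. Indeed, a very general deformation of $(X,\eta)$ has Picard group $\Z\eta$. There $\eta$ is nef, see \cite[proof of Corollary 1.3]{EM}, and hence semiample by Theorem \ref{thm:syz}. By semicontinuity and Baire's theorem, one fixed multiple of $\eta$ has sections on all small deformations of the pair, including $X$.

By Theorem \ref{thm:known}(2), we may replace $X$ by a birational model on which $\eta$ is nef. By Theorem \ref{thm:syz}, $\eta=f^*\OO(1)$ for a Lagrangian fibration $f:X\to\PP^n$. Every line bundle $D$ in $\mathcal P$ is effective by Lemma \ref{lem:eff}. By \eqref{eq:fibre}, its restriction to the general fibre $A$ satisfies
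$$
\chi(A,\OO_A(D))=c_X\,q(D,\eta)^n>0,
$$
and is therefore ample. So Theorem \ref{thm:lef} applies to every such $D$.

(1) Let $k=\lfloor4w\rfloor+1$ and $D=kL-2\eta$. Then $q(D)=k\,(k\,q(L)-4d)>0$ and $q(D,\eta)>0$, so $D\in\mathcal P$. Thus $2kL=2D+4\eta$ defines a generically finite map. As $L$ is effective, so does $mL$ for all $m\geq2k$.

(2) Let $m>12w+3$. The class $(m-3)L-6\eta$ has square $(m-3)\big((m-3)q(L)-12d\big)>0$ and pairs positively with $\eta$. It is therefore effective. Apply Theorem \ref{thm:lef}(2) to $D\in|L|$, and conclude by Remark \ref{rmk:add}.
\end{proof}

\begin{remark}
Let $L$ be any big line bundle, with Boucksom-Zariski decomposition $L=P+N$. Choose $a>0$ such that $aP$ is integral; an explicit value is provided by \cite[Theorem 1.2]{KMPP}. Then $\phi_{maL}=\phi_{maP}$, and Theorem \ref{thm:iso} applies to $aP$.
\end{remark}

The degree of a rational map can drop under specialization, because sheets may disappear into the base locus. The next lemma rules this out in our situation.

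\begin{lemma}\label{lem:deg}
Let $\mathcal X\to\Delta$ be a smooth proper family over a disc with projective central fibre. Let $\mathcal M$ be a line bundle on $\mathcal X$ such that $h^0(X_t,M_t)$ is constant. Assume that $\phi_{M_0}$ is generically finite of degree $\delta$, with non-uniruled image. Then $\phi_{M_t}$ is generically finite of degree at most $\delta$ for all $t$ outside a countable set.
\end{lemma}

\begin{proof}
It suffices to work over each relatively compact subdisc. By Grauert's theorem, the maps $\phi_{M_t}$ fit into a meromorphic map $\mathcal X\dashrightarrow\PP^N\times\Delta$. Resolve its base ideal by blow-ups with smooth centres over the base locus. We obtain a proper surjection $g:\widetilde{\mathcal X}\to\mathcal Y\subset\PP^N\times\Delta$.

Apart from the strict transform of $X_0$, the components of the central fibre of $\widetilde{\mathcal X}$ are exceptional divisors. They are uniruled of dimension $\dim X_0$, so none of them dominates the image $Y_0$ of $\phi_{M_0}$. Hence, for general $y\in Y_0$, the fibre $g^{-1}(y)$ consists of $\delta$ general points of $X_0$. At each of them $g$ is an immersion. By properness, all points of $\mathcal Y$ near $y$ have at most $\delta$ preimages. So $g$ is generically finite of degree at most $\delta$, and the lemma follows.
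\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gen}]
Fix a marking $H^2(X,\Z)\cong\Lambda$, and let $h\in\Lambda$ be the class of $L$. The lattice $\Lambda$ is isotropic by Meyer's theorem. Choose an isotropic $\eta\in\Lambda$ with $q(h,\eta)=d$.

The lattice $\langle h,\eta\rangle^\perp$ has signature $(2,b_2-4)$. So there is a period orthogonal to both classes. Replacing it by its conjugate if necessary, we may take it in the component of the period domain of $h^\perp$ containing the period of $X$. By the surjectivity of the period map \cite{Huy}, it is the period of a marked manifold $X_0$ in the same component of the marked moduli space. On $X_0$ the class $h$ lies in the positive cone \cite[Section 7]{Mar}.

By Theorem \ref{thm:known} and Lemma \ref{lem:eff}, we may change the marking by reflections and pass to a birational model so that $h$ is the class of a nef and big line bundle $L_0$. The period is unchanged, so $\eta$ is still algebraic. Hence Theorem \ref{thm:iso} applies to $(X_0,L_0)$ with the given value of $d$.

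On a very general small deformation of $(X_0,L_0)$ the line bundle is ample. This deformation lies in the same polarized family as $(X,L)$, because the locus of the marked component where $h$ is ample is connected \cite[Corollary 7.4]{Mar}. For fixed $m$, the dimension of the image of $\phi_{mL}$ and its degree are constant on a dense Zariski open subset of the moduli component. Choose a small disc in the deformation space of $(X_0,L_0)$ that passes through the origin and meets this open subset. By Kawamata-Viehweg vanishing, $h^0(mL_t)$ is constant on the disc. Lemma \ref{lem:deg} gives the desired bounds for the least admissible values of $m$. Remark \ref{rmk:add} gives them for all larger values.

Finally, suppose that $\Lambda$ is even and contains $U^{\oplus2}$. By Eichler's criterion \cite[Proposition 3.3]{GHS}, we can write $\Lambda=U\oplus\Lambda'$ with $h\in\Lambda'$. Let $e_1,e_2$ be the standard isotropic basis of $U$, and choose $\gamma\in\Lambda'$ with $q(h,\gamma)=\dv(L)$. The class
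$$
\gamma+e_1-\tfrac12q(\gamma)\,e_2
$$
is integral and isotropic. Hence $d=\dv(L)$. Since $\dv(L)$ divides $q(L)$, we have $w\leq1$. Moreover $w<1/4$ if $q(L)>4\dv(L)$. Items (1) and (2) follow.
\end{proof}

We end by showing that, for singular varieties, generic finiteness and birationality behave differently as the dimension grows. Recall that a projective variety with symplectic singularities is \emph{primitive symplectic} if $h^1(\OO_X)=0$ and its reflexive $2$-forms are spanned by $\sigma$.

\begin{prop}\label{prop:ex}
For every $n\geq3$ there is a primitive symplectic variety $X$ of dimension $2n$ with an ample line bundle $L$ such that $\phi_L$ is a finite morphism, while $\phi_{mL}$ is not birational for any $m<\sqrt{n-2}$.
\end{prop}

\begin{proof}
Let $(S,H)$ be a general polarized $K3$ surface of degree $2$. Let $X$ be the quotient of $S^n$ by the alternating group. This group preserves the product symplectic form and permutes the factors transitively, so $X$ is primitive symplectic.

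The bundle $H^{\boxtimes n}$ descends to an ample, globally generated line bundle on the symmetric product $S^{(n)}$. Let $L$ be its pull-back under the double cover $X\to S^{(n)}$. Then $\phi_L$ is a finite morphism, and
$$
H^0(X,mL)=\Sym^nH^0(S,mH)\oplus{\textstyle\bigwedge^n}H^0(S,mH).
$$
Since $h^0(S,mH)=m^2+2$, the second summand vanishes for $m^2+2<n$. In that range $\phi_{mL}$ factors through the double cover.
\end{proof}

\end{document}
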